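\documentclass[10pt]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\dom}{\operatorname{dom}}
\DeclareMathOperator{\Trace}{Trace}

\begin{document}

\title{A Short Proof of a Spectral Theorem of Weyl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We prove Weyl's expansion theorem for Sturm-Liouville operators on the half-line by adding together two instances of Parseval's formula. When the coefficients are eventually constant, the sum is an exact identity that gives both the density of the continuous spectrum and the finiteness of the discrete spectrum. No Green's function, direct integral or passage to infinity is needed. The addition amounts to taking a trace, and the same device gives a short proof of the theorem of Higson and Tan on asymptotically contained representations.
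\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

This paper gives a short proof of Weyl's theorem \cite{Weyl10} on eigenfunction expansions on a half-line, and a short proof of the general theorem about $C^*$-algebra representations from which Higson and Tan \cite{HT} derived it.

Weyl's theorem concerns the operator
\begin{equation}
  \label{eq-D}
  Df = -(pf')' + qf ,
\end{equation}
where $p$ and $q$ are smooth real functions on $[0,\infty)$ and $p$ is positive. To begin with, suppose that for some $R>0$,
\begin{equation}
  \label{eq-free}
  p(x)=1 \quad\text{and}\quad q(x)=0 \qquad (x\ge R).
\end{equation}
Let $F_\lambda$ be the solution of $DF_\lambda=\lambda F_\lambda$ with $F_\lambda(0)=0$ and $F_\lambda'(0)=1$. It is real when $\lambda$ is real, and when $\lambda>0$ there is a number $c(\lambda)\ne0$ such that
\begin{equation}
  \label{eq-c}
  F_\lambda(x)=c(\lambda)e^{i\sqrt\lambda\,x}+\overline{c(\lambda)}e^{-i\sqrt\lambda\,x}\qquad (x\ge R).
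\end{equation}
We write $\langle g,h\rangle=\int \overline{g}\,h\,dx$ whenever the integral makes sense.

\begin{theorem}
  \label{thm-weyl}
  Assume \eqref{eq-free}. Only finitely many $F_\lambda$ with $\lambda\in\R$ are square-integrable, and all of them have $\lambda<0$. If $g,h\in L^2(0,\infty)$ have bounded support, then
  \[
    \langle g,h\rangle
    =\sum_{F_\lambda\in L^2}\frac{\langle g,F_\lambda\rangle\langle F_\lambda,h\rangle}{\langle F_\lambda,F_\lambda\rangle}
    +\frac1{4\pi}\int_0^\infty\frac{\langle g,F_\lambda\rangle\langle F_\lambda,h\rangle}{|c(\lambda)|^2}\,\frac{d\lambda}{\sqrt\lambda},
  \]
  and the integral converges absolutely.
\end{theorem}

The formula is unchanged if the $F_\lambda$ are rescaled by nonzero real numbers, so our normalization loses nothing.

Here is the idea of the proof, in formal terms. The spectral theorem yields a measure $\mu$ on $\R$ for which
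\[
  \int F_\lambda(x)F_\lambda(y)\,d\mu(\lambda)=\delta(x-y),
\]
and the problem is to compute $\mu$. For $x,y>R$ the integrand is a function of $x-y$ plus a function of $x+y$. The operator $\partial_x\partial_y-\partial_y^2$ annihilates the second function, and what remains is
\[
  \int E(\lambda)\cos\bigl(\sqrt\lambda\,(x-y)\bigr)\,d\mu(\lambda)=-2\delta''(x-y),
\]
where
\begin{equation}
  \label{eq-E}
  E(\lambda)=F'_\lambda(R)^2+\lambda F_\lambda(R)^2 .
\end{equation}
Now $x-y$ can be any real number, so we may invert the cosine transform. With $\lambda_+=\max(\lambda,0)$, the result is
\begin{equation}
  \label{eq-main}
  E(\lambda)\,d\mu(\lambda)=\frac1\pi\sqrt{\lambda_+}\;d\lambda\qquad\text{on all of $\R$.}
\end{equation}
For $\lambda>0$ we have $E(\lambda)=4\lambda|c(\lambda)|^2$, and \eqref{eq-main} is Weyl's formula for the density. For $\lambda\le0$ the identity confines $\mu$ to the zeros of an entire function, and this accounts for the finite sum. To make the calculation rigorous we need only replace points by test functions.

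The idea of finding $\mu$ by comparison with the free operator on the whole line, using test functions placed far from the origin, is taken from Higson and Tan. They point to related unpublished work of Bernstein and to \cite{SV}; for later work in that direction see \cite{DKKS,KKS}. Their main result is a formula for the spectral measure of any representation that asymptotically contains a known one. They prove it by averaging over translations in order to remove oscillating terms. We shall instead sum over a basis, which makes those terms cancel before any limit is taken. In the calculation above, the basis consists of a test function and its derivative.

Several other ingredients have precedents. The positive part of \eqref{eq-main} is a familiar way of writing Weyl's density; compare \cite{Carmona,FPP}. Cosine transforms of spectral measures are a basic tool of inverse spectral theory \cite{GL}. The closest antecedent of our calculation that we know is in the theory of orthogonal polynomials, where the weight is recovered from Tur\'an determinants \cite{MN,DN,GVA}; the function $E$ plays the role of such a determinant. \'Swiderski and Trojan \cite{ST} introduce Tur\'an determinants for Sturm-Liouville operators and record a counterpart of \eqref{eq-main} for the free operator, but they compute spectral densities by means of Christoffel-Darboux kernels and the density of states. What we offer is the direct derivation of \eqref{eq-main} on the whole real line, and the trace argument for representations.

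The paper is arranged as follows. Section~\ref{sec-reps} proves the theorem of Higson and Tan (Theorem~\ref{thm-abstract}); the later sections do not depend on it. Section~\ref{sec-SL} constructs $\mu$ and proves \eqref{eq-main}. It then extends Weyl's formula for the positive spectrum to integrable perturbations of the free operator and to the hyperbolic plane. Section~\ref{sec-nonpositive} reads off the remaining spectrum. The whole proof of Theorem~\ref{thm-weyl} consists of Lemma~\ref{lem-parseval}, Theorem~\ref{thm-identity} and Section~\ref{sec-nonpositive}. An appendix compares it with earlier proofs.

\section{Asymptotic Containment of Representations}
\label{sec-reps}

Let $A=C_0(\Lambda)$ be a separable commutative $C^*$-algebra, and let $\pi$ and $\pi_0$ be nondegenerate representations of $A$ on separable Hilbert spaces $H$ and $H_0$. The definition and assumptions below are those of \cite{HT}, except that we allow $\pi$ to have any finite multiplicity.

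\begin{definition}
  The representation $\pi_0$ is \emph{asymptotically contained} in $\pi$ if there are a one-parameter unitary group $\{U_t\}$ on $H_0$, commuting with $\pi_0$, and a bounded operator $W\colon H_0\to H$, such that
  \begin{equation}
    \label{eq-contain}
    \lim_{t\to+\infty}\langle WU_tg,\pi(a)WU_th\rangle=\langle g,\pi_0(a)h\rangle
    \qquad (a\in A,\ g,h\in H_0).
  \end{equation}
\end{definition}

\begin{assumption}
  \label{ass-A}
  There are an open set $\Lambda_0\subseteq\Lambda$, a Hermitian vector bundle $\{H_{0,\lambda}\}$ of finite rank and a Borel measure $\mu_0$ over $\Lambda_0$, and a linear map $h\mapsto\{h_{0,\lambda}\}$ from a dense subspace $\HH_0\subseteq H_0$ to the continuous sections. Every vector in every fiber has the form $h_{0,\lambda}$. For $g,h\in\HH_0$ the function $\langle g_{0,\lambda},h_{0,\lambda}\rangle$ is $\mu_0$-integrable, and
  \[
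    \langle g,\pi_0(a)h\rangle=\int_{\Lambda_0}a(\lambda)\langle g_{0,\lambda},h_{0,\lambda}\rangle\,d\mu_0(\lambda)\qquad(a\in A).
  \]
\end{assumption}

\begin{assumption}
  \label{ass-B}
  Each $U_t$ preserves $\HH_0$, and there are unitary operators $U_{t,\lambda}$ on $H_{0,\lambda}$ with $(U_th)_{0,\lambda}=U_{t,\lambda}h_{0,\lambda}$ for all $h\in\HH_0$.
\end{assumption}

\begin{assumption}
  \label{ass-C}
  There are a Hermitian vector bundle $\{H_\lambda\}$ of finite positive rank and a Borel measure $\mu$ over $\Lambda$, and a linear map $h\mapsto\{h_\lambda\}$ from a dense subspace $\HH\subseteq H$ to the continuous sections. For $g,h\in\HH$ the function $\langle g_\lambda,h_\lambda\rangle$ is $\mu$-integrable, and
  \[
    \langle g,\pi(a)h\rangle=\int_\Lambda a(\lambda)\langle g_\lambda,h_\lambda\rangle\,d\mu(\lambda)\qquad(a\in A).
  \]
  Moreover, if $h\in\HH_0$, then $WU_th\in\HH$ for all large $t$.
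\end{assumption}

\begin{assumption}
  \label{ass-D}
  There is a continuous family of injective linear maps $C_\lambda\colon H_\lambda\to H_{0,\lambda}$, for $\lambda\in\Lambda_0$, such that
  \[
    \langle v_\lambda,(WU_th)_\lambda\rangle-\langle C_\lambda v_\lambda,(U_th)_{0,\lambda}\rangle\longrightarrow0\qquad(t\to+\infty)
  \]
  uniformly on compact subsets of $\Lambda_0$, for every $h\in\HH_0$ and every continuous section $\{v_\lambda\}$ of $\{H_\lambda\}$.
\end{assumption}

\begin{theorem}[Higson and Tan]
  \label{thm-abstract}
  If $\pi_0$ is asymptotically contained in $\pi$ and the four assumptions hold, then $\mu$ and $\mu_0$ are mutually absolutely continuous on $\Lambda_0$, and
  \[
    \frac{d\mu}{d\mu_0}(\lambda)=\frac{\dim(H_{0,\lambda})}{\Trace(C_\lambda^*C_\lambda)} .
  \]
\end{theorem}

\begin{proof}
  The assertion is local. Given a point of $\Lambda_0$, choose $h^1,\dots,h^n\in\HH_0$ whose sections form a basis of $H_{0,\lambda}$ throughout a compact neighborhood $K$ of that point. Let $(\gamma_{ij}(\lambda))$ be the transposed inverse of their Gram matrix. It is continuous on $K$, and for every operator $T$ on $H_{0,\lambda}$,
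  \begin{equation}
    \label{eq-trace}
    \Trace(T)=\sum_{i,j}\gamma_{ij}(\lambda)\langle h^i_{0,\lambda},Th^j_{0,\lambda}\rangle .
  \end{equation}
  By Assumptions~\ref{ass-B} and~\ref{ass-D}, applied to local orthonormal frames of $\{H_\lambda\}$, the vector $(WU_th^i)_\lambda$ differs from the uniformly bounded vector $C_\lambda^*U_{t,\lambda}h^i_{0,\lambda}$ by $o(1)$, uniformly on $K$. Therefore, uniformly on $K$,
  \begin{align*}
    S_t(\lambda)&:=\sum_{i,j}\gamma_{ij}(\lambda)\bigl\langle (WU_th^i)_\lambda,(WU_th^j)_\lambda\bigr\rangle\\
    &\phantom{:}=\Trace(U_{t,\lambda}^*C_\lambda C_\lambda^*U_{t,\lambda})+o(1)=\Trace(C_\lambda^*C_\lambda)+o(1).
  \end{align*}
  The last trace is continuous and positive, and $S_t$ is $\mu$-integrable on $K$, so $\mu(K)<\infty$. Similarly \eqref{eq-trace} with $T=I$ shows that $\mu_0(K)<\infty$.

  Let $\varphi$ be continuous, with compact support in the interior of $K$. Apply \eqref{eq-contain} to $a=\varphi\gamma_{ij}$ and the vectors $h^i,h^j$, and sum over $i$ and $j$. This gives
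  \[
    n\int\varphi\,d\mu_0=\lim_{t\to+\infty}\int\varphi\,S_t\,d\mu=\int\varphi(\lambda)\Trace(C_\lambda^*C_\lambda)\,d\mu(\lambda).
  \]
  So $n\,d\mu_0=\Trace(C_\lambda^*C_\lambda)\,d\mu$ on the interior of $K$, and the theorem follows.
\end{proof}

\section{Sturm-Liouville Operators}
\label{sec-SL}

Let $D$ be as in \eqref{eq-D} and \eqref{eq-free}. On the domain of functions in the Sobolev space $H^2(0,\infty)$ that vanish at $0$, it is self-adjoint, and $D\ge-M$ with $M=\max|q|$. Denote by $P_S$ its spectral projection for a Borel set $S\subseteq\R$.

The existence of the measure $\mu$ is classical \cite[Chapter~9]{CL}. We include a proof so that nothing from Weyl's theory is assumed.

\begin{lemma}
  \label{lem-parseval}
  There is a locally finite Borel measure $\mu$, carried by $[-M,\infty)$, such that
  \begin{equation}
    \label{eq-parseval}
    \langle g,P_Sh\rangle=\int_S\langle g,F_\lambda\rangle\langle F_\lambda,h\rangle\,d\mu(\lambda)
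  \end{equation}
  for all Borel sets $S$ and all $g,h\in L^2(0,\infty)$ with bounded support. The integral converges absolutely.
\end{lemma}

\begin{proof}
  Let $G_0$ be a real solution of $DG_0=0$ with $p(F_0'G_0-F_0G_0')=1$, and put
  \[
    (Vf)(x)=\int_0^x\bigl(G_0(x)F_0(y)-F_0(x)G_0(y)\bigr)f(y)\,dy .
  \]
  By variation of constants, if $u\in\dom(D)$ or $u=F_\lambda$, then
  \begin{equation}
    \label{eq-volterra}
    u=\ell(u)F_0+VDu,\qquad\text{where $\ell(u)=u'(0)$.}
  \end{equation}
  The kernel of $V$ is bounded by $w(x)w(y)$, where $w^2=F_0^2+G_0^2$. So the usual estimate for iterated Volterra kernels gives $\|V^n\|\le C^n/(n-1)!$ on $L^2(0,L)$, with $C=\int_0^Lw^2$. In particular, $F_\lambda=\sum_n\lambda^nV^nF_0$.

  Let $J$ be a bounded interval. On the range of $P_J$ the operator $D$ is bounded, and hence so is $\ell$, by \eqref{eq-volterra}. Thus $\ell(u)=\langle e_J,u\rangle$ there, for a unique vector $e_J$ in the range. For $u$ in the range, iteration of \eqref{eq-volterra} gives
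  \[
    u=\sum_{n\ge0}\langle e_J,D^nu\rangle\,V^nF_0\qquad\text{in $L^2(0,L)$.}
  \]
  Pair this with a function $h$ supported in $[0,L]$. We find that
  \[
    P_Jh=\widetilde h(D)e_J,\qquad\text{where}\quad\widetilde h(\lambda)=\sum_{n\ge0}\lambda^n\langle V^nF_0,h\rangle=\langle F_\lambda,h\rangle\quad(\lambda\in\R).
  \]
  So \eqref{eq-parseval} holds for $S\subseteq J$ if we set $\mu(S)=\|P_Se_J\|^2$. This definition does not depend on $J$, since $e_J=P_Je_{J'}$ when $J\subseteq J'$. Unbounded sets $S$ are handled by monotone convergence when $g=h$, and then by polarization.
\end{proof}

We come to the main step. Note that $\cos(\sqrt\lambda\,x)$ and $\sin(\sqrt\lambda\,x)/\sqrt\lambda$ are entire functions of $\lambda$, and are real for all real $\lambda$.

\begin{theorem}
  \label{thm-identity}
  With $E$ as in \eqref{eq-E}, we have $E(\lambda)\,d\mu(\lambda)=\pi^{-1}\sqrt{\lambda_+}\,d\lambda$ on $\R$.
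\end{theorem}

\begin{proof}
  Fix a real, even function $h\in C_c^\infty(\R)$ and put $m(\lambda)=\int h(x)\cos(\sqrt\lambda\,x)\,dx$. Write $h_a(x)=h(x-a)$, and take $a$ and $b$ so large that $h_a$ and $h_b$ are supported in $(R,\infty)$. On that interval $F_\lambda''=-\lambda F_\lambda$, so
  \[
    F_\lambda(x)=F_\lambda(a)\cos\bigl(\sqrt\lambda\,(x-a)\bigr)+F'_\lambda(a)\frac{\sin\bigl(\sqrt\lambda\,(x-a)\bigr)}{\sqrt\lambda}.
  \]
  Hence $\langle F_\lambda,h_a\rangle=m(\lambda)F_\lambda(a)$. Differentiating once and twice in $a$ gives
  \[
    \langle F_\lambda,h_a'\rangle=-m(\lambda)F'_\lambda(a)\quad\text{and}\quad\langle F_\lambda,-h_a''\rangle=\lambda\,m(\lambda)F_\lambda(a).
  \]
  Moreover $(F_\lambda')^2+\lambda F_\lambda^2$ is constant on $[R,\infty)$, and
  \[
    F'_\lambda(a)F'_\lambda(b)+\lambda F_\lambda(a)F_\lambda(b)=E(\lambda)\cos\bigl(\sqrt\lambda\,(a-b)\bigr),
  \]
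  since both sides solve $y''=-\lambda y$ in the variable $b$, with the same initial data at $b=a$.

  Now apply \eqref{eq-parseval}, with $S=\R$, to the pairs $(h_a',h_b')$ and $(h_a,-h_b'')$, and add. With $t=a-b$ we get
  \begin{equation}
    \label{eq-sum}
    \int_\R\cos(t\sqrt\lambda)\,m(\lambda)^2E(\lambda)\,d\mu(\lambda)
    =2\langle h_a',h_b'\rangle
    =\frac1\pi\int_0^\infty\cos(t\sqrt\lambda)\,m(\lambda)^2\sqrt\lambda\,d\lambda .
  \end{equation}
  The second equality is Plancherel's formula on the line, since the Fourier transform of $h$ is $k\mapsto m(k^2)$. The integrals converge absolutely, and $t$ may be any real number. Taking $t=0$, we see that
  \[
    d\sigma=m^2\bigl(E\,d\mu-\pi^{-1}\sqrt{\lambda_+}\,d\lambda\bigr)
  \]
  is a finite signed measure on $[-M,\infty)$, and \eqref{eq-sum} says that $\int\cos(t\sqrt\lambda)\,d\sigma=0$ for all $t$.

  Integrate this against $(4\pi s)^{-1/2}e^{-t^2/4s}\,dt$. Fubini's theorem applies because $|\cos(t\sqrt\lambda)|\le e^{|t|\sqrt M}$, and it gives $\int e^{-s\lambda}\,d\sigma=0$ for every $s>0$. By the Stone-Weierstrass theorem, $\sigma=0$. Finally, $m$ is positive on any prescribed bounded interval if $h$ is nonnegative, nonzero and supported close enough to $0$.
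\end{proof}

By \eqref{eq-c} we have $E(\lambda)=4\lambda|c(\lambda)|^2$ for $\lambda>0$. So Theorem~\ref{thm-identity} gives
\begin{equation}
  \label{eq-density}
  d\mu(\lambda)=\frac1{4\pi|c(\lambda)|^2}\,\frac{d\lambda}{\sqrt\lambda}\qquad\text{on $(0,\infty)$,}
\end{equation}
which is Weyl's formula for the positive spectrum.

\begin{remark*}
  Up to scalar factors, the Fourier transforms of $h$ and $h'$ at the two points $\pm\sqrt\lambda$ are the orthogonal vectors $(1,1)$ and $(1,-1)$. The sum in \eqref{eq-sum} is thus an instance of the trace \eqref{eq-trace}.
\end{remark*}

The rest of this section is not needed for Theorem~\ref{thm-weyl}. We extend \eqref{eq-density} to two cases in which \eqref{eq-free} fails, by the familiar device of cutting off the coefficients (compare \cite{Carmona}).

\begin{example}
  \label{ex-short}
  Let $p$ and $q$ be as in \eqref{eq-D}, and in place of \eqref{eq-free} assume that
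  \[
    \int_1^\infty\bigl(|1-p^{-1}|+|q|\bigr)\,dx<\infty .
  \]
  Define $F_\lambda$ as before, and let $D$ be the closure of \eqref{eq-D} on the smooth compactly supported functions on $[0,\infty)$ that vanish at $0$. Weyl's limit point criterion \cite[Section~9.2]{Teschl} says that $D$ is self-adjoint provided some eigenfunction is not square-integrable at infinity. The first step of the proof below shows that $F_1$ is such an eigenfunction.
\end{example}

\begin{example}
  \label{ex-hyp}
  Let $\Delta\ge0$ be the self-adjoint Laplacian of the hyperbolic plane, acting on radial functions. Multiplication by $\sinh(x)^{1/2}$ carries $\Delta-\frac14$ to a self-adjoint operator $D$ on $L^2(0,\infty)$ with $p=1$ and $q(x)=-\frac14\sinh(x)^{-2}$. Here $F_\lambda$ is $\sinh(x)^{1/2}$ times the radial $\lambda$-eigenfunction of $\Delta-\frac14$ that has value $1$ at the origin.
\end{example}

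\begin{theorem}
  \label{thm-general}
  In both examples there is, for each $\lambda>0$, a number $c(\lambda)\neq0$ such that \eqref{eq-c} holds up to an error that tends to $0$ as $x\to\infty$. If $0<\alpha<\beta$, and if $g,h\in L^2(0,\infty)$ have bounded support, then
  \[
    \langle g,P_{[\alpha,\beta]}h\rangle=\frac1{4\pi}\int_\alpha^\beta\frac{\langle g,F_\lambda\rangle\langle F_\lambda,h\rangle}{|c(\lambda)|^2}\,\frac{d\lambda}{\sqrt\lambda}.
  \]
\end{theorem}

\begin{proof}
  Put $k=\sqrt\lambda$ and $z(x)=\frac12e^{-ikx}\bigl(F_\lambda+pF'_\lambda/(ik)\bigr)$. Then $z$ never vanishes, and $F_\lambda=ze^{ikx}+\overline ze^{-ikx}$. The differential equation gives
  \[
    z'=\tfrac12e^{-ikx}\bigl((p^{-1}-1)pF_\lambda'+qF_\lambda/(ik)\bigr).
  \]
  Since $|F_\lambda|\le2|z|$ and $|pF_\lambda'|\le2k|z|$, it follows that
  \begin{equation}
    \label{eq-amplitude}
    |z'/z|\le k\,|1-p^{-1}|+|q|/k .
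  \end{equation}
  The right side is integrable at infinity, so $z(x)$ tends to a nonzero limit $c(\lambda)$. This proves the first assertion.

  Choose smooth functions $0\le\chi_n\le1$ that equal $1$ on $[0,n]$ and $0$ on $[n+1,\infty)$. Let $D_n$ be the operator whose coefficients are given by $1-p_n^{-1}=\chi_n(1-p^{-1})$ and $q_n=\chi_nq$. It satisfies \eqref{eq-free} with $R=n+1$, and its eigenfunctions agree with the $F_\lambda$ on $(0,n]$. The bound \eqref{eq-amplitude} holds for $D_n$ as well, with the same right side. So the coefficients $c_n(\lambda)$ of $D_n$ satisfy
  \[
    \bigl|\log|c_n(\lambda)/c(\lambda)|\bigr|\le2\int_n^\infty\bigl(k\,|1-p^{-1}|+|q|/k\bigr)\,dx ,
  \]
  and $|c_n|\to|c|$ uniformly on compact subsets of $(0,\infty)$.

  We claim that \eqref{eq-parseval} and \eqref{eq-density} hold for $D_n$. In Example~\ref{ex-short} this has been proved. In Example~\ref{ex-hyp} the operator $D_n$ is a bounded perturbation of $D$, so it is self-adjoint on $\dom(D)$ and bounded below. The singular endpoint affects our proofs only through the square-integrability of $w$ near $0$ and the identity \eqref{eq-volterra}. As $x\to0$ we have $F_0\sim x^{1/2}$, and reduction of order gives $G_0\sim x^{1/2}|\log x|$. Hence $w$ is square-integrable near $0$, and $Vf=o(x^{1/2})$ whenever $f$ is square-integrable near $0$. Functions in $\dom(\Delta)$ are locally in $H^2$, and therefore continuous on the plane. So if $u\in\dom(D)$, or if $u$ agrees with $F_\lambda$ near $0$, then $u-VD_nu$ is a solution of $D_nv=0$ that is $O(x^{1/2})$. It must be a multiple of $F_0$. This is \eqref{eq-volterra}, with $\ell(u)=\lim_{x\to0}x^{-1/2}u(x)$, and the claim follows.

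  In both examples $D_nu\to Du$ for all $u$ in a common core. In the first, the two are eventually equal when $u$ has compact support, and in the second, $\|D_n-D\|\to0$. For self-adjoint operators, convergence on a common core implies that $\varphi(D_n)\to\varphi(D)$ strongly for every bounded continuous $\varphi$ \cite[Theorems VIII.25 and VIII.20]{RS}. So for $\varphi\in C_c(0,\infty)$,
  \[
    \langle g,\varphi(D)h\rangle=\lim_{n\to\infty}\langle g,\varphi(D_n)h\rangle
    =\frac1{4\pi}\int_0^\infty\varphi(\lambda)\frac{\langle g,F_\lambda\rangle\langle F_\lambda,h\rangle}{|c(\lambda)|^2}\,\frac{d\lambda}{\sqrt\lambda}.
  \]
  This determines the measure $S\mapsto\langle g,P_Sh\rangle$ on $(0,\infty)$, and proves the theorem.
\end{proof}

\section{Non-Positive Spectrum}
\label{sec-nonpositive}

We return to the hypothesis \eqref{eq-free} and finish the proof of Theorem~\ref{thm-weyl}.

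Solutions of a linear differential equation depend analytically on the parameter $\lambda$, so $E$ is entire. It is positive for $\lambda>0$, and therefore has only finitely many zeros in $[-M,0]$. By Theorem~\ref{thm-identity}, the restriction of $\mu$ to $(-\infty,0]$ is carried by these zeros.

It remains to identify the atoms of $\mu$. For any real $\lambda$, formula \eqref{eq-parseval} gives
\[
  \|P_{\{\lambda\}}h\|^2=\mu(\{\lambda\})\,|\langle F_\lambda,h\rangle|^2 .
\]
If $\mu(\{\lambda\})>0$, then $h\mapsto\langle F_\lambda,h\rangle$ is bounded in the $L^2$-norm, and so $F_\lambda\in L^2$. Conversely, if $F_\lambda\in L^2$, then it belongs to $\dom(D)$ and spans the range of $P_{\{\lambda\}}$, and the same formula shows that $\mu(\{\lambda\})=\langle F_\lambda,F_\lambda\rangle^{-1}$. No $F_\lambda$ with $\lambda\ge0$ is square-integrable, since on $[R,\infty)$ it is a nonzero sinusoid or a nonzero affine function.

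Theorem~\ref{thm-weyl} is now \eqref{eq-parseval} with $S=\R$, together with \eqref{eq-density}. \qed

\section*{Appendix: Comparison with Earlier Approaches}

The proof of Theorem~\ref{thm-weyl} given here uses the spectral theorem, Plancherel's formula on the line, the Stone-Weierstrass theorem and elementary facts about linear differential equations. We indicate the steps of the earlier proofs that it omits.

The method of Weyl and Kodaira \cite{Kodaira}, of which there are modern accounts in \cite{Ban,Teschl}, begins with a second family of solutions, square-integrable at infinity for non-real $\lambda$. From these one builds the Green's function or the Weyl function, studies its boundary values on the real axis, and recovers the spectral projections by an inversion formula. None of these objects appears above.

The method of finite intervals \cite[Chapter~9]{CL} begins with the expansion theorem on $[0,L]$. It obtains $\mu$ as a limit of discrete measures by Helly's theorem and a tail estimate, after which the limit has still to be computed. We use no auxiliary boundary problem, and \eqref{eq-sum} is exact.

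Higson and Tan \cite{HT} begin with a measurable direct integral and make it continuous by the method of Gelfand and Kostyuchenko. They verify asymptotic containment by a resolvent argument, average over translations, and apply a uniqueness lemma for fields of operators. The negative spectrum is treated separately, by perturbation theory. For their general theorem, the trace \eqref{eq-trace} replaces both the averaging and the uniqueness lemma. For Theorem~\ref{thm-weyl}, the direct integral and the resolvent argument disappear too, and the one identity \eqref{eq-main} covers both parts of the spectrum.

\end{document}
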